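\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[authoryear]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\BR}{B\!R}

\begin{document}

\begin{center}
{\Huge\bf $S$ Equilibrium Revisited}\\[3mm]
{\Large\sc A Short Proof and a Correction}\\[8mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\bf Abstract}\\[3mm]
\parbox{14cm}{The main theorem of Goeree and Garc\'ia-Pola (2023) states that
$S$-equilibrium choices are the roots of a potential, that they coincide with the
$\beps$-perfect equilibria, and that they include every regular quantal response
equilibrium. One implication is false: an $\beps$-perfect equilibrium need not be an
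$S$-equilibrium choice, even in one of their experimental games. This note proves the
other implications and replaces the false one with an exact characterization. A profile
is an $S$-equilibrium choice if and only if each inferior strategy is less likely than
\emph{some} best reply. It is $\beps$-perfect if and only if each inferior strategy is at
most as likely as \emph{all best replies together}. In games without duplicate strategies
the two conditions agree almost everywhere. The proof takes half a page and uses no
outside result.}
\end{center}

\section{Introduction}

In a \cite{Nash1950} equilibrium, inferior strategies are never played.
\cite{Selten1975} made room for mistakes by putting a floor under the probability of each
strategy. Twenty years later, \cite{MP1995} let mistakes depend on their cost in a quantal
response equilibrium (QRE). More recently, \cite{GGP2023}, henceforth GGP, proposed
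$S$ equilibrium, in which the probability of an inferior strategy must stay below a
fraction $\eps$ of that of the most likely strategy.

GGP's main theoretical result, their Proposition 3, connects these ideas. It makes three
claims about any finite game.
\begin{itemize}
\item[(I)] The $S(\eps)$-equilibrium choices are the roots, and therefore maximizers, of a
potential.
\item[(II)] A profile is an $S(\eps)$-equilibrium choice for some $\eps\in(0,1)$ if and only
if it is $\beps$-perfect, i.e.\ a Nash equilibrium subject to some admissible floors.
\item[(III)] Every regular QRE is an $S(\eps)$-equilibrium choice for some $\eps\in(0,1)$.
\end{itemize}
Floors are admissible if any strategy that receives all the probability left over by the
floors becomes a most likely strategy.

This result cannot be proved in full, because the ``if'' part of (II) is false. Consider
the symmetric game in Table \ref{tab:g4}, which is taken from GGP's experiment.

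\begin{table}[h]
\centering
\begin{tabular}{c|ccc|c|c|c}
 & $R$ & $B$ & $Y$ & floor & choice & expected payoff\\ \hline
\rule{0pt}{5mm}$R$ & 90 & 10 & 90 & 0.01 & 0.40 & 80.4\\
$B$ & 90 & 90 & 70 & 0.01 & 0.12 & 80.4\\
$Y$ & 10 & 50 & 80 & 0.48 & 0.48 & 48.4
\end{tabular}
\caption{Row's payoffs in GGP's game $g_4$, and a symmetric $\beps$-perfect equilibrium
that is not an $S$-equilibrium choice.}\label{tab:g4}
\end{table}

\noindent The floors leave a probability of $0.50$ to be allocated freely. This exceeds
every floor, so they are admissible. When both players choose $(0.40,0.12,0.48)$, the best
replies are $R$ and $B$, and all the free probability goes to them. The profile is thus
$\beps$-perfect. Yet the worst strategy, $Y$, is the most likely one, which no
$S$ equilibrium allows.

The example shows where the two concepts differ. $S$ equilibrium compares an inferior
strategy with the most likely best reply, whereas $\beps$-perfection compares it with the
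best replies taken together. This observation gives a short proof of (III) and of the
``only if'' part of (II), and it identifies every profile at which the ``if'' part fails.
Claim (I) follows from the definitions, with a qualification about boundary points that is
explained in Remark \ref{rem:closed}.

\subsection{Organization}

Section \ref{sec:prior} reviews the existing argument and says which steps can be dropped.
Section \ref{sec:S} gives the definitions and results. Propositions are numbered as in GGP.
The main one is Proposition \ref{prop:main}; the other two are included for completeness
and play no role in its proof. Section \ref{sec:conc} concludes, and proofs are in the
Appendix.

\section{Trembles, Quantal Responses, and a Shortcut}\label{sec:prior}

\subsection{Equilibrium Refinement}

GGP's is the only earlier argument for (I)--(III) that I know of. For (II), they pass to
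the limit of the potential as $\eps\uparrow1$. Given a root of this limit, they order each
player's probabilities, build a simplex from the gap between the largest and the smallest,
and compare payoffs at its vertices in two cases. For the converse they assert that a most
likely strategy in an $\beps$-perfect equilibrium is a best reply. This is the step that
Table \ref{tab:g4} refutes.

I use instead the standard description of equilibria with floors: every inferior strategy
is played at its floor, see \cite{Selten1975} and \citet[Section 2.2]{vanDamme1991}. Its
one-line proof is repeated in the Appendix.

\subsection{Quantal Response Equilibrium and $M$ Equilibrium}

For (III), GGP invoke a result from the theory of $M$ equilibrium \citep{GL2021}, which
places all regular QRE among the $\beps$-proper equilibria \citep{Myerson1978}. They then
pass to $\beps$-perfect equilibria, and so rely on the false part of (II) to reach
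$S$ equilibrium. Neither step is needed. The monotonicity axiom of \cite{GHP2005} already
makes an inferior strategy less likely than a best reply. The link between regular QRE and
payoff-monotone profiles is well known, see \cite{VB2018} and \cite{GL2021}, and only its
immediate direction is used here.

\subsection{A Shortcut}

The floors can be read off the profile: give each inferior strategy a floor equal to its
probability, and give each best reply a floor of zero. The profile is an equilibrium for
these floors by construction, and if they are not admissible then no floors that support
the profile are. One inequality per player thus replaces the limit potential, the
ordering, the vertex comparisons, and the case distinction.

The arguments for (I) and for Propositions \ref{prop:exist} and \ref{prop:size} are in
substance GGP's. In Proposition \ref{prop:size}, I drop a redundant genericity condition
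and derive a volume formula that they state without calculation.

\section{$S$ Equilibrium}\label{sec:S}

Fix a finite normal-form game with players $N=\{1,\ldots,n\}$. Player $i$ has pure
strategies $1,\ldots,K_i$ and mixed strategies $\Sigma_i$, and $\Sigma=\prod_i\Sigma_i$.
Under a belief $\omega_i\in\Sigma_{-i}=\prod_{j\neq i}\Sigma_j$, strategy $k$ has expected
payoff $\pi_{ik}(\omega_i)$, and $\BR_i(\omega_i)$ is the set of strategies that maximize
it. At a profile $\sigma$, the strategies in $\BR_i(\sigma_{-i})$ are \emph{best replies}
and the others are \emph{inferior}. Measure means Lebesgue measure, normalized so that each
simplex has measure one.

For $\eps\in(0,1)$, let $Z(\eps)$ be the set of profiles that meet GGP's condition on
choices:
\begin{equation}\label{eq:S}
\sigma_{ij}\,<\,\eps\max\nolimits_k\sigma_{ik}
\qquad\text{for all $i\in N$ and all inferior $j$.}
\end{equation}
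Their condition on beliefs is $\BR_i(\omega_i)=\BR_i(\sigma_{-i})$ for all $i$. Given a list
$T=(T_1,\ldots,T_n)$ of sets of pure strategies, let
\[
C_T(\eps)=\{\sigma\in Z(\eps)\,|\,\BR_i(\sigma_{-i})=T_i\ \forall i\},\qquad
D_T=\{\omega\,|\,\BR_i(\omega_i)=T_i\ \forall i\}.
\]
The non-empty products $C_T(\eps)\times D_T$ are the maximal product sets on which both
conditions hold.

\begin{definition}\label{def:S}
An \textbf{$\boldsymbol{S(\eps)}$ equilibrium} consists of a non-empty choice set
$\overline{C_T(\eps)}$ and the belief set $\overline{D_T}$, where bars denote closures. It
is \textbf{colorable} if, on $C_T(\eps)$, only inferior strategies satisfy the inequality
in \eqref{eq:S}. It is \textbf{robust} if no $S(\eps)$ equilibrium has a choice set of
higher dimension. The union of the choice sets is $S^c(\eps)=\overline{Z(\eps)}$.
\end{definition}

\begin{remark}\label{rem:closed}{\em GGP ask for closed sets whose relative interiors meet
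the two conditions. I read this as taking closures, as \cite{GL2021} do explicitly. In
proving (I), however, GGP treat a profile as an $S(\eps)$-equilibrium choice exactly when
it satisfies \eqref{eq:S}. Claim (I) needs that convention, since $Z(\eps)$ need not be
closed. The results below cover both conventions, which agree for (II) and (III). Indeed, a
strategy that is inferior at $\sigma$ is inferior near $\sigma$, so \eqref{eq:S} holds with
a weak inequality on $S^c(\eps)$. Hence
\begin{equation}\label{eq:nest}
Z(\eps)\,\subseteq\,S^c(\eps)\,\subseteq\,Z(\tilde\eps)
\qquad\text{for }0<\eps<\tilde\eps<1.
\end{equation}}
\end{remark}

\begin{proposition}\label{prop:exist}
Every finite game has an $S(\eps)$ equilibrium for each $\eps\in(0,1)$. If
$\eps\leq\tilde\eps<1$, each $S(\eps)$ equilibrium is contained in an $S(\tilde\eps)$
equilibrium.
\end{proposition}
A Nash equilibrium exists \citep{Nash1950} and satisfies \eqref{eq:S}, which gives the first
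statement. The second holds because $C_T(\eps)$ grows with $\eps$ while $D_T$ is fixed.

\subsection{Properties of $S$ Equilibrium}

Let $\mathcal{G}$ be the set of games in which each player's pure strategies have distinct
expected payoffs against uniform play. It is the complement of finitely many hyperplanes in
payoff space, so it is open, dense, and of full measure. Define
\[
\overline{\mu}_i(\eps)\,=\,\prod_{m=1}^{K_i-1}\frac{m\eps}{1+m\eps}.
\]

\begin{proposition}\label{prop:size}
For games in $\mathcal{G}$:
\begin{itemize}
\item[(i)] for all $\eps$ close to one, some $S(\eps)$ equilibrium is full-dimensional,
robust, and colorable;
\item[(ii)] each choice set has measure at most $\prod_{i}\overline{\mu}_i(\eps)$;
\item[(iii)] the union of the choice sets has measure at most
$\min_{i}\overline{\mu}_i(\eps)$;
\item[(iv)] a belief set can have measure one.
\end{itemize}
\end{proposition}

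\subsection{Relation to Other Concepts}

Three concepts enter the main result. The first is GGP's potential.

\begin{definition}
Let $\mathrm{supp}_\eps(\sigma_i)=\{j\,|\,\sigma_{ij}\geq\eps\max_k\sigma_{ik}\}$. The
\textbf{$\boldsymbol{S(\eps)}$ potential} is
\[
Y_\eps(\sigma)\,=\,\sum_{i\in N}\Bigl(\,\min_{k\in\mathrm{supp}_\eps(\sigma_i)}
\pi_{ik}(\sigma_{-i})-\max_k\pi_{ik}(\sigma_{-i})\Bigr).
\]
\end{definition}

The second is their version of Selten's perturbed games. I write $\eta_{ik}\geq0$ for the
floors, which GGP denote $\eps_{ik}$. Let $s_i=1-\sum_j\eta_{ij}$ be the free probability
and $e_k$ the $k$-th unit vector. Player $i$ is restricted to the convex hull of the
vertices $\eta_i+s_ie_k$. The floors are \emph{admissible} if $s_i\geq0$ and the $k$-th
entry of the $k$-th vertex is a largest one, that is,\footnote{GGP impose \eqref{eq:adm}
for $\ell\neq k$. Adding the inequalities for $(k,\ell)$ and $(\ell,k)$ gives $s_i\geq0$,
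which is the case $\ell=k$. Floors are irrelevant for a player with one strategy.}
\begin{equation}\label{eq:adm}
\eta_{i\ell}\,\leq\,1-\sum_{j\neq k}\eta_{ij}\qquad\text{for all }i,k,\ell.
\end{equation}
The convex hull is then $\{x\in\Sigma_i\,|\,x\geq\eta_i\}$.

\begin{definition}
A profile is an \textbf{$\beps$-perfect equilibrium} if it is a Nash equilibrium of the
restricted game for some admissible floors.
\end{definition}

The third is \emph{regular QRE}, a profile with
$\sigma_i=\mathcal{R}_i(\pi_i(\sigma_{-i}))$ for all $i$, where the response functions
$\mathcal{R}_i:\mathbb{R}^{K_i}\to\Sigma_i$ are interior, continuous, responsive, and
monotone \citep{GHP2005}. Only the last property matters here. It says that $v_j<v_k$
implies $\mathcal{R}_{ij}(v)<\mathcal{R}_{ik}(v)$.

Given a profile $\sigma$, define three numbers for each player:
\[
a_i=\max_{j\notin\BR_i(\sigma_{-i})}\sigma_{ij},\qquad
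b_i=\max_{k\in\BR_i(\sigma_{-i})}\sigma_{ik},\qquad
c_i=\sum_{k\in\BR_i(\sigma_{-i})}\sigma_{ik},
\]
with $a_i=0$ if player $i$ has no inferior strategy. Note that $b_i\leq c_i$.

\begin{proposition}\label{prop:main}
In any finite normal-form game:
\begin{itemize}
\item[(i)] for $\eps\in(0,1)$, the roots of $Y_\eps$ maximize it and are exactly the
profiles in $Z(\eps)$, so $S^c(\eps)$ is the closure of the set of roots;
\item[(ii)] for every profile $\sigma$,
\begin{align}
\sigma\in\textstyle\bigcup_{\eps\in(0,1)}S^c(\eps)
 &\quad\Longleftrightarrow\quad a_i<b_i\ \text{ for all }i\in N,\label{eq:ab}\\
\sigma\text{ is $\beps$-perfect}
 &\quad\Longleftrightarrow\quad a_i\leq c_i\ \text{ for all }i\in N,\label{eq:ac}
\end{align}
so every profile in $\bigcup_{\eps\in(0,1)}S^c(\eps)$ is $\beps$-perfect;
\item[(iii)] every regular QRE belongs to $\bigcup_{\eps\in(0,1)}S^c(\eps)$.
\end{itemize}
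\end{proposition}

Conditions \eqref{eq:ab} and \eqref{eq:ac} can disagree only when there is a tie in
payoffs or in probabilities. Call two strategies of a player \emph{duplicates} if they give
that player the same payoff whatever the others do. Games in $\mathcal{G}$ have none.

\begin{corollary}\label{cor:ae}
In a game without duplicates, the $\beps$-perfect equilibria outside
$\bigcup_{\eps\in(0,1)}S^c(\eps)$ form a set of measure zero.
\end{corollary}

\begin{example}{\em In Table \ref{tab:g4} both players have $b_i=0.40$, $a_i=0.48$, and
$c_i=0.52$, so \eqref{eq:ac} holds and \eqref{eq:ab} fails. The failure persists on an open
set of games. Against $(t,0.52-t,0.48)$ we have $\pi_R-\pi_B=80(t-0.4)$, which changes sign
at $t=0.4$. In any nearby $3\times3$ game, each player is therefore indifferent between $R$
and $B$ when the opponent uses some $t$ near $0.4$. At the resulting profile $Y$ is still
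inferior and most likely, and $a_i$ and $c_i$ are unchanged.

With duplicates the failure can have positive measure. For a single player with payoffs
$(1,1,0)$, condition \eqref{eq:ab} reads $\sigma_3<\max(\sigma_1,\sigma_2)$ and condition
\eqref{eq:ac} reads $\sigma_3\leq1/2$. These sets have measures $2/3$ and $3/4$.}
\hfill$\blacksquare$
\end{example}

\begin{remark}{\em Claim (II) cannot be saved by replacing \eqref{eq:adm} with another
payoff-independent restriction on floors. Suppose it could, and take a single player with
three strategies. With payoffs $(1,0,0)$, the profile $(0.6,0.4,0)$ satisfies
\eqref{eq:ab}, so some floors of the form $(t,0.4,0)$ must be allowed. With payoffs
$(0,0,1)$, these floors yield the equilibrium $(t,0.4,0.6-t)$, so \eqref{eq:ab} forces
$t<0.2$. But then, with payoffs $(1,0,1)$, they yield the equilibrium $(0.3,0.4,0.3)$, which
violates \eqref{eq:ab}.}
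\end{remark}

\section{Conclusions}\label{sec:conc}

Whether a profile is an $S$-equilibrium choice, and whether it is $\beps$-perfect, can be
decided from three numbers per player. Regular QRE are $S$-equilibrium choices because
monotonicity gives $a_i<b_i$. In turn, $S$-equilibrium choices are $\beps$-perfect because
a maximum of probabilities cannot exceed their sum. The second inclusion can be strict. In
games without duplicates, however, the two sets have the same measure, so comparisons based
on their size are unaffected by the correction.

\appendix
\section{Proofs}

The statements about measure use the following fact. If $j$ and $k$ are not duplicates then
$\pi_{ij}-\pi_{ik}$ is a polynomial that does not vanish identically on $\Sigma_{-i}$, so
its zero set is closed and has measure zero.

\medskip
\noindent\textbf{Proof of Proposition \ref{prop:size}.}
For (i), let $k_i$ be player $i$'s best reply to uniform play and let $T_i=\{k_i\}$. Move
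each player slightly from uniform play toward $k_i$. Then $k_i$ is still the only best reply
and is now the only most likely strategy, so the profile lies in $C_T(\eps)$ for all $\eps$
near one. All inequalities involved are strict, so $C_T(\eps)$ contains a neighborhood of
the profile. The equilibrium is thus full-dimensional and robust. It is colorable because,
by \eqref{eq:S}, a unique best reply is the most likely strategy.

Next, the set $Q_{ik}=\{x\in\Sigma_i\,|\,x_j\leq\eps x_k\text{ for all }j\neq k\}$ has
measure $\overline{\mu}_i(\eps)$. To see this, recall that $K_i$ independent standard
exponential variables $E_j$, divided by their sum, are uniformly distributed on $\Sigma_i$
\citep[Chapter V]{Devroye1986}. The measure is therefore the probability that the $K_i-1$
clocks $E_j/\eps$, $j\neq k$, of rate $\eps$ all ring before the clock $E_k$ of rate one.
While $m$ of the former remain, one of them rings next with probability $m\eps/(1+m\eps)$.
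By memorylessness these probabilities multiply.

For (ii), if some $T_i$ has two or more elements then $\overline{C_T(\eps)}$ has measure
zero by the fact above. Otherwise $T_i=\{k_i\}$ for all $i$ and
$\overline{C_T(\eps)}\subseteq\prod_iQ_{ik_i}$. For (iii), fix $i$. Almost every
$\sigma_{-i}$ has a unique best reply $k$, and the weak form of \eqref{eq:S} places the
section of $S^c(\eps)$ at $\sigma_{-i}$ inside $Q_{ik}$. Integrating over $\sigma_{-i}$
gives the bound $\overline{\mu}_i(\eps)$. For (iv), the games in which all players have a
strictly dominant strategy form a non-empty open set, which meets $\mathcal{G}$. In such a
game the belief set contains all beliefs. \hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Proposition \ref{prop:main}.}
For (i), the $i$-th term of $Y_\eps$ is at most zero, with equality if and only if
$\mathrm{supp}_\eps(\sigma_i)$ contains no inferior strategy. Requiring this for all $i$ is
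condition \eqref{eq:S}.

For (ii), condition \eqref{eq:S} says that $a_i<\eps\max(a_i,b_i)$ for all $i$. This holds
for some $\eps\in(0,1)$ if and only if $a_i<b_i$ for all $i$. Together with
\eqref{eq:nest}, this proves \eqref{eq:ab}.

To prove \eqref{eq:ac}, note that a player facing floors optimizes exactly when all the free
probability goes to best replies. So $\sigma$ is an equilibrium of the restricted game if
and only if $\sigma\geq\eta$, with equality at every inferior strategy. Suppose this holds
for admissible floors. For any inferior $\ell$ and best reply $k$, \eqref{eq:adm} gives
\[
\sigma_{i\ell}\,=\,\eta_{i\ell}\,\leq\,1-\sum_{j\neq k}\eta_{ij}
\,\leq\,1-\sum_{j\text{ inferior}}\sigma_{ij}\,=\,c_i,
\]
so $a_i\leq c_i$. Conversely, suppose $a_i\leq c_i$ for all $i$. Set $\eta_{ij}=\sigma_{ij}$
for inferior $j$ and $\eta_{ij}=0$ otherwise. Then $\sigma$ is an equilibrium for these
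floors, and they are admissible because, for all $k$ and $\ell$,
\[
\eta_{i\ell}\,\leq\,a_i\,\leq\,c_i\,=\,1-\sum_j\eta_{ij}\,\leq\,1-\sum_{j\neq k}\eta_{ij}.
\]
The last statement in (ii) follows from $b_i\leq c_i$.

For (iii), in a regular QRE monotonicity makes every inferior strategy less likely than
every best reply. Hence $a_i<b_i$ for all $i$, and \eqref{eq:ab} applies.
\hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Corollary \ref{cor:ae}.}
At almost every profile, each player has a unique best reply and assigns distinct
probabilities to distinct strategies. Then $b_i=c_i$ and $a_i\neq b_i$, so the conditions
$a_i<b_i$ and $a_i\leq c_i$ are equivalent. \hfill$\blacksquare$

\end{document}
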